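\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sing}{\mathscr{S}}
\newcommand{\Nh}{\mathcal{N}_h}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Martinet quantum limits, two modes at a time]{Quantum limits of the Martinet sub-Laplacian,\\ two Fourier modes at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arnaiz's description of the quantum limits of the Martinet sub-Laplacian on $\R\times\T^2$: the existence of four two-microlocal semiclassical measures, together with their concentration and invariance properties. All four measures come from one scalar measure and one limit computation for a pair of Fourier modes. The Reeb invariance follows from a dilation. We also show that the original statement needs one correction, because the measure attached to the quantum harmonic oscillator can charge the singular set.
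\end{abstract}

\maketitle

\section{Introduction}

Let $M:=\R_x\times\T^2_Y$, where $\T^2=\R^2/2\pi\Z^2$ and $Y=(y,z)$. The \emph{Martinet sub-Laplacian} is the operator
\[
\Delta_{\mathcal M}=-\partial_x^2-(\partial_y+x^2\partial_z)^2 .
\]
The two vector fields in this formula span a contact distribution outside the singular set $\Sing:=\{x=0\}$. On $\Sing$ their bracket $2x\partial_z$ vanishes, and a second bracket is needed to recover $\partial_z$. We let $\Delta_{\mathcal M}$ act on the functions of $L^2(M)$ with zero mean in $z$, and we consider sequences of eigenfunctions
\begin{equation}\label{e:eigen}
h^2\Delta_{\mathcal M}\psi_h=\psi_h,\qquad \|\psi_h\|_{L^2(M)}=1,\qquad h\to0^+.
\end{equation}
A \emph{quantum limit} is a weak-$\star$ limit $\nu$ of the densities $|\psi_h|^2$.

On contact manifolds of dimension three, Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} proved that the part of a quantum limit coming from the characteristic cone is invariant under the Reeb flow. Arnaiz and Rivi\`ere \cite{AR} resolved that part into layers by means of two-microlocal measures. Operator-valued measures play a similar role on groups of Heisenberg type \cite{FF} and on the Engel group \cite{Ben}. The Martinet case is due to Arnaiz \cite{Arn}, whose proof is the only one we know. It builds four measures one after the other, using the Rothschild--Stein estimates, an adapted Calder\'on--Vaillancourt theorem, up to five nested limits and a nonlinear change of variables. The Reeb invariance is then derived from a normal form.

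Here we reprove \cite[Theorems 1--4]{Arn}, with one necessary correction, without these tools. Each Fourier coefficient of $\psi_h$ in $Y$ solves an ordinary differential equation. After an affine change of variable, this equation converges to a model which, up to a reflection, has only one stationary state of energy $1$. The only unknown is therefore the joint distribution of $Y$ and of the parameters of the model, and this is a scalar measure.

Several ingredients are borrowed. The reduction to quartic oscillators goes back to Montgomery \cite{Mon}, and Colin de Verdi\`ere and Letrouit \cite{CL} used it to study propagation along $\Sing$. Sorting the mass by the joint spectrum of commuting operators is the idea of Letrouit \cite{Let}. Studying a quantum limit through pairs of frequencies $n$, $n+q$ is classical on tori \cite{Jak}. The norm \eqref{e:bound} is that of Lions and Paul \cite{LP}. Lemma \ref{l:transfer} is a Young measure argument, and Section \ref{s:drift} uses off-diagonal forms of the Feynman--Hellmann and virial identities. Our proof depends on the translation invariance in $Y$, and we make no claim about perturbed operators.

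\subsection{The non-compact part of a quantum limit}
Write $(\xi,\eta,\tau)$ for the variables dual to $(x,y,z)$ and $\Op_h^{\mathbf w}$ for the Weyl quantization on $M$ (Appendix \ref{a:weyl}). After extraction, $|\psi_h|^2\rightharpoonup\nu$, and there is a finite positive measure $\mu$ on $T^*M$ such that
\[
\langle\Op^{\mathbf w}_h(b)\psi_h,\psi_h\rangle\longrightarrow\int b\,d\mu,\qquad b\in\mathcal C_c^\infty(T^*M).
\]
The level set of the symbol of $h^2\Delta_{\mathcal M}$ is unbounded in $\tau$, so the projection $\pi_*\mu$ of $\mu$ on $M$ can be smaller than $\nu$. The object to be described is $\nu_\infty:=\nu-\pi_*\mu$.

\subsection{Main results}
Fix $\chi\in\mathcal C_c^\infty(\R;[0,1])$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and put $\breve\chi=1-\chi$. For $a\in\mathcal S_{\mathcal M}:=\mathcal C_c^\infty(M\times\R^4_{w,\xi,\sigma,\zeta})$, define
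\begin{equation}\label{e:symbol}
\begin{aligned}
\mathbf a_h(x,Y,\xi,\eta,\tau)&:=a(x,Y,\eta+\tau x^2,\xi,2h\tau x,h^2\tau),\\
I_{h,R}(a)&:=\big\langle\Op_h^{\mathbf w}\big(\breve\chi(\tau/R)\,\mathbf a_h\big)\psi_h,\psi_h\big\rangle .
\end{aligned}
\end{equation}
This is the distribution studied in \cite{Arn}, where $\tau$ is also called $\zeta$.

\subsubsection{Existence of the measures}
Below, $\mathcal L^1$ stands for trace-class operators and $\Op_1$ for the Weyl quantization on the line.

\begin{teor}\label{t:existence}
Let $(\psi_h)$ satisfy \eqref{e:eigen}. After extraction of a subsequence, there are finite positive Radon measures
\begin{align*}
M_1&\in\mathcal M_+\big(\T^2\times\R_\eta\times\R^*_\zeta;\mathcal L^1(L^2(\R_x))\big),\\
M_2&\in\mathcal M_+\big(M\times\R^*_\sigma;\mathcal L^1(L^2(\R_w))\big),\\
m_3^\jmath&\in\mathcal M_+(\T^2\times\R_\xi\times\R_\eta\times\R_\sigma\times\R_\varsigma),\qquad \jmath\in\{0,1\},\\
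m_4&\in\mathcal M_+(M\times\R_w\times\R_\xi),
\end{align*}
such that, for every $a\in\mathcal S_{\mathcal M}$,
\begin{equation}\label{e:main}
\begin{aligned}
\lim_{R\to\infty}\lim_{h\to0}I_{h,R}(a)
&=\int\Tr\Big(\Op_1\big(a(0,Y,\eta+\zeta x^2,\xi,2\zeta x,\zeta)\big)\,dM_1\Big)\\
&\quad+\int\Tr\Big(\Op_1\big(a(x,Y,w,\sigma\upsilon,\sigma,0)\big)\,dM_2\Big)\\
&\quad+\sum_{\jmath}\int a\big(0,Y,\eta+(-1)^\jmath\varsigma^2,\xi,\sigma,0\big)\,dm_3^\jmath\\
&\quad+\int a(x,Y,w,\xi,0,0)\,dm_4 .
\end{aligned}
\end{equation}
The first symbol is quantized in $(x,\xi)$ and the second in $(w,\upsilon)$. Moreover, if $\pi$ denotes the projection on $M$ and $\T^2$ is identified with $\Sing$, then
\begin{equation}\label{e:projection}
\nu_\infty=\pi_*\Tr M_1+\pi_*\Tr M_2+\pi_*m_3^0+\pi_*m_3^1+\pi_*m_4 .
\end{equation}
\end{teor}

In \cite[Theorem 1]{Arn}, the measures $M_2$ and $m_4$ are placed over $M\setminus\Sing$. For $m_4$ this can always be arranged, without losing any of the properties below (Remark \ref{r:m4}). For $M_2$ it cannot.

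\begin{prop}\label{p:example}
There is a sequence satisfying \eqref{e:eigen} for which \eqref{e:main} and \eqref{e:projection} fail, along every subsequence, for all positive measures $M_1,M_2,m_3^\jmath,m_4$ such that $M_2$ is carried by $\{x\ne0\}$.
\end{prop}

Allowing $M_2$ to charge $\Sing$ is the only change that \cite[Theorems 1--4]{Arn} require. The further microlocalization at critical points in \cite[Theorems 5--6]{Arn} is a separate matter, which we do not discuss.

\subsubsection{High oscillation invariance and concentration}
The four measures are governed by two quantum and two classical oscillators:
\begin{align*}
\widehat H_{\eta,\zeta}&=D_x^2+(\eta+\zeta x^2)^2,& \widehat G_\sigma&=\sigma^2D_w^2+w^2,\\
H_\eta^\jmath&=\xi^2+(\eta+(-1)^\jmath\varsigma^2)^2,& G&=\xi^2+w^2 .
\end{align*}
The eigenvalues $\lambda_k(\eta,\zeta)$ of $\widehat H_{\eta,\zeta}$ and $(2j+1)|\sigma|$ of $\widehat G_\sigma$ are simple. Let $\Pi_{\eta,\zeta}$ and $\Pi_\sigma$ be the orthogonal projections on $\ker(\widehat H_{\eta,\zeta}-1)$ and $\ker(\widehat G_\sigma-1)$. For $(-1)^\jmath\eta\le1$, let $\gamma_\eta^\jmath$ be the unique probability measure on $\{H_\eta^\jmath=1\}$ that is invariant under the flow of $H_\eta^\jmath$ and even in $\varsigma$ (Appendix \ref{a:osc}). Let $\gamma$ be the uniform probability measure on the circle $\{G=1\}$.

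\begin{teor}\label{t:structure}
The measures of Theorem \ref{t:existence} can be taken of the form
\begin{equation}\label{e:structure}
\begin{aligned}
M_1&=\Pi_{\eta,\zeta}\,\rho_1(dY,d\eta,d\zeta),& M_2&=\Pi_\sigma\,\rho_2(dx,dY,d\sigma),\\
m_3^\jmath&=\gamma^\jmath_\eta(d\varsigma,d\xi)\,\delta_0(d\sigma)\,\rho_3^\jmath(dY,d\eta),& m_4&=\gamma(dw,d\xi)\,\rho_4(dx,dY).
\end{aligned}
\end{equation}
Here $\rho_1,\rho_2,\rho_3^\jmath,\rho_4$ are finite positive scalar measures, and the first three are carried by $\{\Pi_{\eta,\zeta}\ne0\}$, $\{\Pi_\sigma\ne0\}$ and $\{(-1)^\jmath\eta\le1\}$ respectively.
\end{teor}

This contains \cite[Theorems 2 and 3]{Arn}. Indeed, \eqref{e:structure} gives
\[
[\widehat H_{\eta,\zeta},M_1]=0,\qquad[\widehat G_\sigma,M_2]=0,\qquad\{H_\eta^\jmath,m_3^\jmath\}=0,\qquad\{G,m_4\}=0 .
\]
It also shows that $m_3^\jmath$ and $m_4$ are supported in $\{H_\eta^\jmath=1\}$ and $\{G=1\}$, and that the diagonal entries of $M_1$ and $M_2$ in the eigenbases are
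\[
\mu_{1,k}=\mathbf 1_{\{\lambda_k=1\}}\,\rho_1,\qquad\mu_{2,j}=\mathbf 1_{\{(2j+1)|\sigma|=1\}}\,\rho_2 .
\]

\subsubsection{Drift invariance}
Let $\mathcal Z=x\partial_z-x^{-1}\partial_y$ be the Reeb vector field on $M\setminus\Sing$. Put $\Upsilon_\jmath(\eta):=\int\partial_\eta H_\eta^\jmath\,d\gamma_\eta^\jmath$, which is the time average of $\partial_\eta H^\jmath_\eta$ along any trajectory of energy $1$.

\begin{teor}\label{t:drift}
For all $k$, $j$ and $\jmath$, the measures \eqref{e:structure} satisfy
\begin{gather}
\partial_\eta\lambda_k\,\partial_y\mu_{1,k}=0,\qquad\Upsilon_\jmath(\eta)\,\partial_ym_3^\jmath=0,\label{e:drift1}\\
\mathcal Z\mu_{2,j}=0,\qquad\mathcal Zm_4=0\qquad\text{on }\{x\ne0\}.\label{e:drift2}
\end{gather}
Moreover, the restrictions to $\{x=0\}$ of $m_4$, and of the part of $\mu_{2,j}$ that is even in $\sigma$, are invariant under translations in $y$.
\end{teor}

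Equations \eqref{e:drift1} and \eqref{e:drift2} are \cite[Theorem 4]{Arn}. The last assertion concerns the mass that is left out there.

\subsection*{Organization of the article}
Theorems \ref{t:existence} and \ref{t:structure} are proved in Section \ref{s:existence}, Theorem \ref{t:drift} in Section \ref{s:drift}, and Proposition \ref{p:example} in Section \ref{s:example}. Two short appendices state the standard facts that we use about one-dimensional oscillators and the Weyl quantization.

\section{Two-microlocal semiclassical measures}\label{s:existence}

In this section we compute the limit of $I_{h,R}(a)$, first for two Fourier modes and then for their sum. Expand
\[
\psi_h=\frac1{2\pi}\sum_{n\in\Z\times\Z^*}u_n(x)e^{in\cdot Y},\qquad\sum_n\|u_n\|^2=1,
\]
where $\|\cdot\|$ is the norm of $L^2(\R)$. Each $u_n$ solves
\begin{equation}\label{e:ode}
-h^2u''+w^2u=u,\qquad w=\eta+\tau x^2,\qquad(\eta,\tau)=hn .
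\end{equation}
In particular $u_n$ is a Schwartz function and $|u_n|^2$ is even (Appendix \ref{a:osc}).

\subsection{A priori bounds}

\begin{lemma}\label{l:apriori}
There is an absolute constant $C$ such that, if \eqref{e:ode} has a solution with $\|u\|=1$, then $\|hu'\|^2+\|wu\|^2=1$ and
\[
\eta\sgn\tau\le1,\qquad h^2|\tau|(1+|\eta|)\le C,\qquad\|whu'\|+\|w^2u\|\le C .
\]
\end{lemma}

\begin{proof}
Pairing \eqref{e:ode} with $u$ gives the identity. Hence $\min|w|\le1$, so $\eta\sgn\tau\le1$. Also $\|u\|_\infty^2\le\|u\|\|u'\|\le h^{-1}$, and $E=\{|w|\le2\}$ carries at least $3/4$ of the mass of $u$. Thus $|E|\ge3h/4$. On the other hand,
\[
|E|\le C\big(|\tau|(1+|\eta|)\big)^{-1/2},
\]
because on $E$ we have $|\tau|x^2\le6$ if $|\eta|\le4$, and $|w'|\ge|2\tau\eta|^{1/2}$ if $|\eta|>4$. This proves the second inequality. Finally, pairing \eqref{e:ode} with $w^2u$ gives
\[
\|whu'\|^2+\|w^2u\|^2=\|wu\|^2+\frac{h^2}2\int(w^2)''|u|^2=\|wu\|^2+h^2\tau\int(6w-4\eta)|u|^2\le C.\qedhere
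\]
\end{proof}

Let $\Nh:=\{n:u_n\ne0,\ |hn_2|\ge1\}$. To $n\in\Nh$ we attach two points of the compact space $K:=[-\infty,\infty]^5$, one for each half-line $\{\pm x>0\}$:
\[
p_h^\pm(n):=(\eta,\tau,\zeta,\pm c,\pm\sigma),\qquad(\eta,\tau)=hn,\quad\zeta=h^2\tau,\quad c=\sqrt{(-\eta/\tau)_+},\quad\sigma=2h\tau c .
\]
The points $x=\pm c$ are the minima of $w^2$. By Lemma \ref{l:apriori}, the quantities $\zeta$, $\zeta\eta$ and $\sigma^2=4(-\zeta\eta)_+$ are bounded. For fixed $q\in\Z^2$ and any metric defining the topology of $K$,
\begin{equation}\label{e:slow}
\sup_{n,\,n+q\in\Nh}\operatorname{dist}\big(p_h^\pm(n),p_h^\pm(n+q)\big)\longrightarrow0\qquad(h\to0).
\end{equation}
Indeed, on passing from $n$ to $n+q$, the numbers $\eta,\tau,\zeta$ change by $O(h)$, $c^2$ by $O(h(1+c^2))$, and $\sigma^2$ by $O(h^3(1+|\eta|+|\tau|))=O(h)$, while $\tau$ keeps its sign.

\subsection{The limit of two Fourier modes}
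Let $K_\infty$ be the Borel set of those accumulation points $p=(\eta,\tau,\zeta,c,\sigma)$ of the $p_h^\pm(n)$, as $h\to0$, for which $|\tau|=\infty$ and $|c|<\infty$. Each $p\in K_\infty$ determines a polynomial $W(r)$ and a real number $\epsilon$ as follows, where $(-1)^\jmath=\sgn\tau$. The last two columns name the measure to which $p$ will contribute.
\[
\begin{array}{l|c|c||c|c}
&W(r)&\epsilon&\epsilon\ne0&\epsilon=0\\\hline
\text{quartic case: }|\eta|<\infty\ (\text{so }c=0)&\eta+(-1)^\jmath r^2&|\zeta|^{1/2}&M_1&m_3^\jmath\\
\text{harmonic case: }|\eta|=\infty\ (\text{so }\zeta=0)&r&\sigma&M_2&m_4
\end{array}
\]
For a symbol $b(r,\xi)$ we define $\omega_p(b)$ in the following way.
\begin{itemize}
\item If $\epsilon\ne0$, then $\omega_p(b):=\langle\Op_\epsilon(b)\varphi,\varphi\rangle$, where $\varphi$ is a unit vector spanning the kernel of $\epsilon^2D_r^2+W^2-1$. Proposition \ref{p:modes}, with $q=0$, shows that this kernel is not zero.
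\item If $\epsilon=0$, then $\omega_p(b)$ is the integral of $b$ against $\gamma_\eta^\jmath$ in the quartic case, and against $\gamma$ in the harmonic case.
\end{itemize}
For $a\in\mathcal C_c^\infty(\R^5_{x,w,\xi,\sigma,\zeta})$ we put
\[
\Phi_p(a):=\omega_p\Big(a\big(c,W(r),\xi,\epsilon W'(r),\tfrac12\epsilon^2W''\big)\Big).
\]
This is a Borel function of $p$ (Appendix \ref{a:osc}), bounded by \eqref{e:bound}. We extend it by $0$ outside $K_\infty$.

\begin{definition}
Fix $q\in\Z^2$. For $n,n+q\in\Nh$, write
\[
u=\frac{u_n}{\|u_n\|},\qquad v=\frac{u_{n+q}}{\|u_{n+q}\|},\qquad\beta_h^\pm(n)=\int_{\pm x>0}u\bar v\,dx .
\]
A sequence of such pairs $(h,n)$ with $h\to0$ is \emph{$q$-admissible} if $\beta_h^\pm(n)$ has a limit $\beta^\pm$, and $p_h^\pm(n)$ has a limit $p^\pm=(\eta,\tau,\zeta,\pm c,\pm\sigma)$ with $|\tau|=\infty$.
\end{definition}

Along such a sequence, $\eta_h,\tau_h,c_h$ denote the parameters of $n$, and $w=\eta_h+\tau_hx^2$.

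\begin{prop}\label{p:modes}
Consider a $q$-admissible sequence. Let $a\in\mathcal C_c^\infty(\R^5)$, and let $\mathbf a^n(x,\xi)$ be the symbol $\mathbf a_h$ of \eqref{e:symbol} at $(\eta,\tau)=h(n+q/2)$. If $c<\infty$, then $\omega_{p^\pm}$ is well defined, and
\begin{align}
\langle\Op_h(\mathbf a^n)u,v\rangle&\longrightarrow\sum_\pm\Phi_{p^\pm}(a)\,\beta^\pm,\label{e:lim1}\\
\int\theta(x)\,w^ju\bar v\,dx&\longrightarrow\sum_\pm\theta(\pm c)\,\omega_{p^\pm}(W^j)\,\beta^\pm\label{e:lim2}
\end{align}
for $j=0,1,2$ and every bounded continuous $\theta$. If $c=\infty$, then $\mathbf a^n=0$ for small $h$, and $\int\theta u\bar v\to0$ for $\theta\in\mathcal C_c(\R)$.
\end{prop}

\begin{proof}
If $c=\infty$, then $|w|=|\tau_h||x^2-c_h^2|\to\infty$ locally uniformly in $x$. Since $\|wu\|\le1$, both claims follow.

Assume $c<\infty$. The function $v$ solves \eqref{e:ode} with $w$ replaced by $\tilde w=w+h(q_1+q_2x^2)$. Since $\eta_h/\tau_h$ is bounded,
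\begin{equation}\label{e:compare}
x^2=\frac{w-\eta_h}{\tau_h}\le C(1+|w|),\qquad|\tilde w-w|\le Ch(1+|w|).
\end{equation}
So Lemma \ref{l:apriori} also bounds $\|whv'\|$ and $\|w^2v\|$. In particular, for $T\ge 1$,
\begin{equation}\label{e:tail}
\int_{|w|>T}w^2\big(|u|^2+|v|^2\big)\le CT^{-2}.
\end{equation}

\emph{Step 1: rescaling.} We choose an interval $J$, an affine coordinate $r$ and a number $\beta$.
\begin{itemize}
\item In the quartic case, take $J=\R$, $\beta=\beta^++\beta^-$, and $x=\ell r$ with $\ell=|\tau_h|^{-1/2}$. Then $w=W_h(r):=\eta_h+(-1)^\jmath r^2$. Note that $\omega_{p^+}=\omega_{p^-}$ and $\Phi_{p^+}=\Phi_{p^-}$.
\item In the harmonic case, $\eta_h=-\tau_hc_h^2$ by Lemma \ref{l:apriori}, and we treat each sign separately. Take $J=\{\pm x>0\}$, $\beta=\beta^\pm$, and $x=\pm c_h+\ell r$ with $\ell=\pm(2\tau_hc_h)^{-1}$. Then $w=W_h(r):=r-r^2/(4\eta_h)$. Moreover $J=\{r/\eta_h<2\}$, and $|w|\ge|r|/2$ on $J$.
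\end{itemize}
Let $W,\epsilon,\omega$ be the objects attached to $p^\pm$. In both cases
\[
\ell\to0,\qquad\epsilon_h:=h/\ell\to\epsilon,\qquad W_h\to W,\qquad h=o(\epsilon_h).
\]
In the coordinate $r$, the intervals $J$ exhaust $\R$, and for each $T$ the sets $J\cap\{|w|\le T\}$ are uniformly bounded.

Let $U(r)=|\ell|^{1/2}u(x)$ and $V(r)=|\ell|^{1/2}v(x)$. These are unit vectors with $\|\epsilon_hU'\|,\|\epsilon_hV'\|\le1$, and
\begin{equation}\label{e:rescaled}
\epsilon_h^2U''=(W_h^2-1)U,\qquad\epsilon_h^2V''=\big(W_h^2-1+O(h)\big)V,
\end{equation}
where $O(h)$ is locally uniform in $r$. By \eqref{e:tail} and the evenness of $|u|^2$,
\begin{equation}\label{e:tight}
\lim_{T\to\infty}\limsup_{h\to0}\Big|\int\chi(r/T)\,U\bar V-\beta\Big|=0,\qquad\lim_{T\to\infty}\liminf_{h\to0}\int_{|r|\le T}|U|^2\ge\frac12 .
\end{equation}
We claim that
\begin{equation}\label{e:local}
\langle\Op_{\epsilon_h}(b)U,V\rangle\longrightarrow\beta\,\omega(b)
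\end{equation}
for $b\in\mathcal C_c^\infty(\R^2)$ and for $b=b(r)\in\mathcal C_c^\infty(\R)$, provided that $b$ is even in $r$ when $W$ is quadratic and $\epsilon=0$.

This claim implies the proposition. Indeed, $|w|$ is bounded on $\supp\mathbf a^n$, so in the harmonic case $\mathbf a^n$ vanishes near $x=0$ and splits smoothly between the two half-lines. We have $2h\tau_hx=\epsilon_hW_h'$ and $h^2\tau_h=\frac12\epsilon_h^2W_h''$. Hence $\mathbf 1_J\mathbf a^n$, read in the coordinate $r$, converges in $\mathcal C_c^\infty(\R^2)$ to
\[
b=a\big(\pm c,W,\xi,\epsilon W',\tfrac12\epsilon^2W''\big),
\]
which is even when required. Now \eqref{e:lim1} follows from \eqref{e:bound} and \eqref{e:local}. For \eqref{e:lim2}, take $b=W^j\chi(W/T)$, note that $\theta(x)\to\theta(\pm c)$ locally uniformly in $r$, and let $T\to\infty$ using \eqref{e:tail}.

It is enough to prove \eqref{e:local} along some subsequence of any given subsequence.

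\emph{Step 2: the case $\epsilon\ne0$.} The functions $U,V$ are bounded in $H^1(\R)$, so we may assume that they converge in $L^2_{\rm loc}$ to some $U_0,V_0\in L^2(\R)$. By \eqref{e:rescaled}, both limits lie in the kernel of $\epsilon^2D_r^2+W^2-1$, which has dimension at most one. By \eqref{e:tight}, $U_0\ne0$ and $\langle U_0,V_0\rangle=\beta$. So $\varphi$ exists, and $U_0\otimes\overline{V_0}=\beta\,\varphi\otimes\overline\varphi$. This gives \eqref{e:local}, directly if $b=b(r)$, and by dominated convergence in \eqref{e:weyl} otherwise.

\emph{Step 3: the case $\epsilon=0$.} We may assume that $(U,V)$ has a joint Wigner measure $\mathfrak m$, as in \eqref{e:wigner}. By \eqref{e:weyl}, this says that
\[
A_h(r,t):=U\big(r+\tfrac{\epsilon_ht}2\big)\overline{V\big(r-\tfrac{\epsilon_ht}2\big)}\quad\text{converges in distributions to}\quad A=\int e^{it\xi}\,\mathfrak m(\cdot,d\xi).
\]
The functions $A_h$ are bounded in $L^1_{\rm loc}(\R^2)$. By \eqref{e:rescaled},
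\begin{align*}
\big(\partial_t^2+\tfrac14\epsilon_h^2\partial_r^2\big)A_h&=\big(W^2-1+o(1)\big)A_h,\\
2\partial_r\partial_tA_h&=\epsilon_h^{-1}\Big(W_h^2\big(r+\tfrac{\epsilon_ht}2\big)-W_h^2\big(r-\tfrac{\epsilon_ht}2\big)+O(h)\Big)A_h,
\end{align*}
with locally uniform error terms. Since $h=o(\epsilon_h)$, we obtain $\partial_t^2A=(W^2-1)A$ and $2\partial_r\partial_tA=t(W^2)'A$. Equivalently,
\[
(\xi^2+W^2-1)\,\mathfrak m=0,\qquad\{\xi^2+W^2,\mathfrak m\}=0 .
\]
By \eqref{e:cut}, the convergence to $\mathfrak m$ extends to the symbols $b=b(r)$, and then $\mathfrak m(\R^2)=\beta$ by \eqref{e:tight}. So $\mathfrak m$ is an invariant measure of total mass $\beta$ on $\{\xi^2+W^2=1\}$. In the harmonic case $\mathfrak m=\beta\gamma$. In the quartic case, the part of $\mathfrak m$ that is even in $r$ equals $\beta\gamma_\eta^\jmath$ (Appendix \ref{a:osc}). This proves \eqref{e:local}.
\end{proof}

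\subsection{A scalar measure}
For $q\in\Z^2$, consider the complex measure on $K$
\[
\rho_h^q:=\sum_{n,\,n+q\in\Nh}\|u_n\|\|u_{n+q}\|\sum_\pm\beta_h^\pm(n)\,\delta_{p_h^\pm(n)} .
\]
Its total variation is at most $1$. After extraction, $\rho_h^q\rightharpoonup\rho^q$ for every $q$.

\begin{lemma}\label{l:rho}
There is a finite positive measure $\rho$ on $\T^2\times K$ such that $\rho^q=\int_{\T^2}e^{iq\cdot Y}\rho(dY,\cdot)$ for all $q$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of functions $f=\sum_qf_q(p)e^{iq\cdot Y}$ whose $Y$-derivatives of all orders are continuous on $\T^2\times K$. Put $L(f)=\sum_q\int f_q\,d\rho^q$. By Parseval's identity, \eqref{e:slow} and the rapid decay of $\|f_q\|_\infty$,
\[
\Big\|\frac1{2\pi}\sum_{n\in\Nh}f\big(Y,p_h^{\sgn x}(n)\big)u_n(x)e^{in\cdot Y}\Big\|^2_{L^2(M)}\longrightarrow\sum_{q,q'}\int f_q\overline{f_{q'}}\,d\rho^{q-q'}=L(|f|^2).
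\]
Hence $L(|f|^2)\ge0$. Every strictly positive element of $\mathcal A$ has its square root in $\mathcal A$, so $L$ is a positive functional. As $\mathcal A$ contains the constants and is dense in $\mathcal C(\T^2\times K)$, the Riesz theorem provides $\rho$.
\end{proof}

The next lemma sums a limit over all modes, without requiring any uniformity.

\begin{lemma}\label{l:transfer}
Fix $q$, uniformly bounded numbers $\alpha_h(n)$, and a bounded Borel function $F$ on $K$ that vanishes outside $K_\infty$. Suppose that $\alpha_h(n)\to\sum_\pm F(p^\pm)\beta^\pm$ along every $q$-admissible sequence. Then, along a subsequence,
\[
\lim_{R\to\infty}\lim_{h\to0}\sum_{n,\,n+q\in\Nh}\breve\chi\Big(\frac{hn_2}R\Big)\|u_n\|\|u_{n+q}\|\,\alpha_h(n)=\int F(p)\,e^{iq\cdot Y}d\rho .
\]
\end{lemma}

\begin{proof}
Put the mass $\|u_n\|\|u_{n+q}\|$ at the point $(p_h^+(n),p_h^-(n),\beta_h^+(n),\beta_h^-(n),\alpha_h(n))$. This defines positive measures of mass at most $1$ on a fixed compact set. Along a subsequence they converge to a measure $\varpi$, in the variables $(p^+,p^-,\beta^+,\beta^-,\alpha)$. By construction $\rho^q=\sum_\pm(p^\pm)_*(\beta^\pm\varpi)$, and the double limit equals $\int_{|\tau|=\infty}\alpha\,d\varpi$.

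Each point of $\supp\varpi$ is a limit of atoms. If $|\tau|=\infty$ at this point, these atoms form a $q$-admissible sequence, so $\alpha=\sum_\pm F(p^\pm)\beta^\pm$ there. Therefore $\int_{|\tau|=\infty}\alpha\,d\varpi=\int F\,d\rho^q$.
\end{proof}

\subsection{Proof of Theorems \ref{t:existence} and \ref{t:structure}}
Write $a=\sum_qa_qe^{iq\cdot Y}$. By \eqref{e:bound} and \eqref{e:torus}, the $q$-th term contributes to $I_{h,R}(a)$ at most
\[
\int_\R\sup_{x,w,\sigma,\zeta}|\widehat{a_q}(x,w,t,\sigma,\zeta)|\,dt\le C_a(1+|q|)^{-3},
\]
where the hat is the Fourier transform in $\xi$. The same bound shows that $I_{h,R}(a)$ is Lipschitz in $R\ge1$, uniformly in $h$. Since $\mathcal S_{\mathcal M}$ is separable, a diagonal extraction ensures that $\lim_hI_{h,R}(a)$ exists for all $a$ and all $R\ge1$. Moreover, we may compute the limits one $q$ at a time.

Fix $q$ and $R\ge4$. For small $h$, only pairs $n,n+q\in\Nh$ contribute to \eqref{e:torus}, and the cut-off equals $\breve\chi(hn_2/R)+O(h)$. By Proposition \ref{p:modes}, Lemma \ref{l:transfer} applies with $\alpha_h(n)=\langle\Op_h(\mathbf a_q^n)u,v\rangle$ and $F(p)=\Phi_p(a_q)$. Summing over $q$, we find
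\begin{equation}\label{e:master}
\lim_{R\to\infty}\lim_{h\to0}I_{h,R}(a)=\int_{\T^2\times K_\infty}\Phi_p\big(a(\cdot,Y,\cdot)\big)\,d\rho(Y,p).
\end{equation}
We split $K_\infty$ according to the table, and define
\begin{itemize}
\item $\rho_1$ as the law under $\rho$ of $(Y,\eta,\zeta)$ on $\{|\eta|<\infty,\ \zeta\ne0\}$;
\item $\rho_2$ as the law of $(c,Y,\sigma)$ on $\{|\eta|=\infty,\ \sigma\ne0\}$;
\item $\rho_3^\jmath$ as the law of $(Y,\eta)$ on $\{|\eta|<\infty,\ \zeta=0,\ \sgn\tau=(-1)^\jmath\}$;
\item $\rho_4$ as the law of $(c,Y)$ on $\{|\eta|=\infty,\ \sigma=0\}$.
\end{itemize}
Substitute $r=|\zeta|^{1/2}x$ on the first set, and use $\Op_\sigma(b(w,\xi))=\Op_1(b(w,\sigma\upsilon))$ on the second. Then \eqref{e:master} is exactly \eqref{e:main} for the measures \eqref{e:structure}. The $\rho_i$ are carried by the sets stated in Theorem \ref{t:structure}, because $\omega_p$ is well defined on $K_\infty$.

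It remains to prove \eqref{e:projection}. Let $b=\theta(x)e^{iq\cdot Y}$ with $\theta\in\mathcal C_c^\infty(\R)$, and write $b=b\chi(\tau/R)+b\breve\chi(\tau/R)$. We have
\[
\langle\Op^{\mathbf w}_h(b\chi(\tau/R))\psi_h,\psi_h\rangle\longrightarrow\int b\,\chi(\tau/R)\,d\mu .
\]
Indeed, for fixed $R$ and large $T$, multiplying the symbol by $\chi(\eta/T)$ changes the left side by $O(1/T)$, since $|w|\ge T/4$ on the part removed and $\|wu_n\|\le\|u_n\|$. Multiplying it further by $\chi(\xi/T)$ costs another $O(1/T)$, by \eqref{e:cut}, and makes it compactly supported.

Consequently the contribution of $b\breve\chi(\tau/R)$ tends to $\int b\,d\nu_\infty$ as $h\to0$ and then $R\to\infty$. By \eqref{e:lim2} with $j=0$ and Lemma \ref{l:transfer}, it also tends to $\int_{\T^2\times K_\infty}b(c,Y)\,d\rho$. So $\nu_\infty$ is the law of $(c,Y)$ on $\T^2\times K_\infty$. The projections in \eqref{e:structure} have trace one and $\gamma_\eta^\jmath,\gamma$ have mass one, so this is \eqref{e:projection}.\qed

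\section{Drift invariance}\label{s:drift}

We now prove Theorem \ref{t:drift}. The modes $n$ and $n+q$ have the same eigenvalue, and Green's formula turns this into a constraint on $q$.

\begin{prop}\label{p:green}
Consider a $q$-admissible sequence with $c<\infty$.
\begin{itemize}
\item[(i)] In the quartic case, $q_1\,\omega_{p^+}(W)\,(\beta^++\beta^-)=0$.
\item[(ii)] In the harmonic case, $(q_1-c^2q_2)(\beta^++\beta^-)=0$. If $c>0$, then $(q_1-c^2q_2)\beta^\pm=0$ for each sign.
\end{itemize}
\end{prop}

\begin{proof}
(i) Green's formula for $u$ and $v$ gives $\int(\tilde w^2-w^2)u\bar v=0$, that is,
\[
\int(q_1+q_2x^2)(w+\tilde w)\,u\bar v=0 .
\]
Here $\eta_h$ is bounded, so $x^2\le C(1+|w|)/|\tau_h|$. Together with \eqref{e:compare}, this shows that $q_1\int wu\bar v\to0$. We conclude by \eqref{e:lim2}.

(ii) We first dilate $v$ so that its two wells coincide with those of $u$. Define $s,\kappa>0$ by
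\[
s^2=\frac{1+hq_1/\eta_h}{1+hq_2/\tau_h},\qquad\kappa=s\,(1+hq_1/\eta_h).
\]
Then $s\,\tilde w(sx)=\kappa\,w(x)$ identically. Hence $v_s(x):=v(sx)$ satisfies
\[
h^2v_s''=(\kappa^2w^2-s^2)v_s,\qquad\|hv_s'\|+\|w^2v_s\|\le C .
\]
Since $-\eta_h/\tau_h\to c^2$,
\begin{equation}\label{e:rates}
\frac{\eta_h}h(s^2-1)\longrightarrow q_1+c^2q_2,\qquad\frac{\eta_h}h(\kappa^2-1)\longrightarrow3q_1+c^2q_2 .
\end{equation}
By \eqref{e:compare} and Lemma \ref{l:apriori}, $\|xhv'\|\le C$. Therefore $\|v_s-v\|\le C|s-1|\|xv'\|\le C/|\eta_h|\to0$.

Let $\theta\equiv1$ or, if $c>0$, let $\theta$ be a smooth function equal to $\mathbf 1_{x>0}$ outside $(-c/2,c/2)$. Green's formula for $u$ and $v_s$ with the weight $\theta$ reads
\[
\frac{\eta_h}h\int\theta\,\big[(\kappa^2-1)w^2-(s^2-1)\big]u\,\overline{v_s}=-\eta_h\int\theta'\,\big(u\,h\overline{v_s'}-hu'\,\overline{v_s}\big).
\]
On $\supp\theta'$ we have $|w|\ge|\eta_h|/2$, so $u$ and $v_s$ have $L^2$ norm $O(\eta_h^{-2})$ there. The right side thus tends to $0$. On the left we may replace $v_s$ by $v$, because $\|w^2u\|\le C$. For the harmonic oscillator at energy $1$, quantum or classical, $\omega_{p^\pm}(W^2)=\frac12$. By \eqref{e:lim2} and \eqref{e:rates}, the left side tends to
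\[
\Big(\frac{3q_1+c^2q_2}2-(q_1+c^2q_2)\Big)\sum_\pm\theta(\pm c)\beta^\pm=\frac{q_1-c^2q_2}2\sum_\pm\theta(\pm c)\beta^\pm .
\]
The two choices of $\theta$ give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:drift}]
Below, $g$ is a bounded Borel function with bounded support. By Proposition \ref{p:green}, Lemma \ref{l:transfer} applies with $\alpha_h=0$ to the following two functions $F$, extended by zero. It gives $\int Fe^{iq\cdot Y}d\rho=0$ for every $q$.

First take $F=q_1\,\omega_p(W)\,g(\eta,\zeta,\jmath)$ on the quartic part of $K_\infty$. If $\zeta\ne0$ and $\lambda_k(\eta,\zeta)=1$, then $2\omega_p(W)=\partial_\eta\lambda_k$ by \eqref{e:FH}. If $\zeta=0$, then $2\omega_p(W)=\Upsilon_\jmath(\eta)$. As $\partial_ye^{iq\cdot Y}=iq_1e^{iq\cdot Y}$, we obtain $\partial_\eta\lambda_k\,\partial_y\mu_{1,k}=0$ and $\Upsilon_\jmath\,\partial_y\rho_3^\jmath=0$, hence \eqref{e:drift1}.

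Next take $F=(q_1-c^2q_2)\,g(c,\sigma)$ on the harmonic part, where $g(0,\cdot)$ is even. Since
\[
(\partial_y-x^2\partial_z)e^{iq\cdot Y}=i(q_1-x^2q_2)e^{iq\cdot Y},\qquad\partial_y-x^2\partial_z=-x\mathcal Z,
\]
the functions $g$ vanishing on $\{c=0\}$ give \eqref{e:drift2}. Those vanishing outside $\{c=0\}$ give the last assertion.
\end{proof}

\section{Harmonic mass on the singular set}\label{s:example}

This section explains how our statement relates to the one in \cite{Arn}. It is not used in the proofs above.

\begin{proof}[Proof of Proposition \ref{p:example}]
Take $n=(-N^2,N^3)$ with $N\to\infty$, and put $B=2N^{5/2}$. In the coordinate $r$ given by $x=N^{-1/2}+B^{-1/2}r$,
\[
D_x^2+(n_1+n_2x^2)^2=B\Big(D_r^2+\big(r+2^{-3/2}N^{-3/4}r^2\big)^2\Big).
\]
Testing on the Hermite function $re^{-r^2/2}$ shows that this operator has an eigenvalue $h^{-2}=(3+o(1))B$. Let $u$ be a normalized eigenfunction, and $\psi_h=u(x)e^{in\cdot Y}/2\pi$. The parameters of $n$ satisfy
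\[
\eta\to-\infty,\qquad\tau\to+\infty,\qquad c=N^{-1/2}\to0,\qquad\sigma=h^2B\to\tfrac13 .
\]
Thus all the mass goes to $M_2$, over $\Sing$.

The normalized eigenfunction $\varphi$ of $\widehat G_{\pm1/3}$ with eigenvalue $1$ is odd, so its Wigner function is negative near the origin. Choose a nonzero $b\ge0$ in $\mathcal C_c^\infty(\R^2)$ supported there, and let
\[
a_\delta=\chi(x/\delta)\,\chi(\zeta/\delta)\,\chi(\sigma)\,b(w,\xi).
\]
By \eqref{e:master}, the left side of \eqref{e:main} equals $\frac12\sum_\pm\langle\Op_{\pm1/3}(b)\varphi,\varphi\rangle$, a negative number independent of $\delta$.

Suppose that \eqref{e:main} and \eqref{e:projection} held with $M_2$ carried by $\{x\ne0\}$. The measures would be finite by \eqref{e:projection}. By \eqref{e:bound} and dominated convergence, the first two terms of \eqref{e:main} would tend to $0$ with $\delta$. The other terms are nonnegative, which is a contradiction.
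\end{proof}

\begin{remark}\label{r:m4}
The part of $m_4$ over $\Sing$ can be moved into $m_3^0$. For $|\eta|<1$, the image of $\gamma_\eta^0$ on the circle $(w,\xi)=(\eta+\varsigma^2,\xi)=(\cos\vartheta,\sin\vartheta)$ is
\[
P(\eta)^{-1}\,\mathbf 1_{\cos\vartheta>\eta}\,(\cos\vartheta-\eta)^{-1/2}d\vartheta,
\]
where $P(\eta)$ normalizes the mass, because the angular speed is $4|\varsigma|$. Since
\[
\int_{-1}^{\cos\vartheta}\frac{d\eta}{\sqrt{(\cos\vartheta-\eta)(1+\eta)}}=\pi,
\]
the average of these images against the probability measure $d\varrho=P(\eta)\,d\eta/(2\pi^2\sqrt{1+\eta})$ on $(-1,1)$ is $\gamma$. We may therefore remove $\rho_4|_\Sing$ from $\rho_4$ and add $\rho_4|_\Sing\otimes\varrho$ to $\rho_3^0$. Theorems \ref{t:existence} and \ref{t:structure} are unaffected. So is Theorem \ref{t:drift}, since $\rho_4|_\Sing$ is invariant under translations in $y$.
\end{remark}

\appendix

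\section{One-dimensional oscillators}\label{a:osc}

Let $W$ be a nonconstant real polynomial and $\epsilon\ne0$. The operator $\epsilon^2D_r^2+W^2$ is self-adjoint on its maximal domain in $L^2(\R)$. Its spectrum consists of simple eigenvalues, with Schwartz eigenfunctions \cite[Ch.~2]{BS}. If $W^2$ is even, each eigenfunction is therefore even or odd. The eigenvalues $\lambda_k$ and normalized eigenfunctions $\varphi_k$ of $\widehat H_{\eta,\zeta}$ can be chosen analytic in $(\eta,\zeta)\in\R\times\R^*$ \cite[Ch.~VII]{Kato}, and the Feynman--Hellmann formula reads
\begin{equation}\label{e:FH}
\partial_\eta\lambda_k=2\int(\eta+\zeta x^2)|\varphi_k|^2\,dx .
\end{equation}

Put $e=(-1)^\jmath\eta\le1$. The level set $\{H_\eta^\jmath=1\}$ consists of
\begin{itemize}
\item a single point, if $e=1$;
\item one periodic orbit, if $|e|<1$;
\item a fixed point and two homoclinic orbits, if $e=-1$;
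\item two periodic orbits exchanged by $\varsigma\mapsto-\varsigma$, if $e<-1$.
\end{itemize}
On a single orbit, an invariant measure is a multiple of the time measure, so a finite one vanishes on the homoclinic orbits. The reflection $\varsigma\mapsto-\varsigma$ reverses the flow, and hence preserves invariance. It follows that the even part of any finite invariant complex measure on the level set is a multiple of a single probability measure $\gamma_\eta^\jmath$. This measure depends continuously on $\eta$ for $e\ne\pm1$.

\section{Weyl quantization}\label{a:weyl}

For a symbol $b(r,\xi)$, write $\widehat b(r,t)=\frac1{2\pi}\int b(r,\xi)e^{-it\xi}d\xi$. For real $\epsilon\ne0$, its Weyl quantization is given by
\begin{equation}\label{e:weyl}
\langle\Op_\epsilon(b)U,V\rangle=\iint\widehat b(r,t)\,U\big(r+\tfrac{\epsilon t}2\big)\overline{V\big(r-\tfrac{\epsilon t}2\big)}\,dr\,dt .
\end{equation}
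The change of variable $x=x_0+\ell r$ turns $\Op_h$ into $\Op_{h/\ell}$. By the Cauchy--Schwarz inequality in $r$,
\begin{equation}\label{e:bound}
\|\Op_\epsilon(b)\|_{L^2\to L^2}\le\int\sup_r|\widehat b(r,t)|\,dt .
\end{equation}
If $b=g(r)\chi(\xi/T)$, then $\widehat b=g(r)\,T\widehat\chi(Tt)$ and $\int\widehat\chi=1$. The mean value inequality in $t$ gives
\begin{equation}\label{e:cut}
\Big|\langle\Op_\epsilon(b)U,V\rangle-\int gU\bar V\Big|\le\frac CT\,\|g\|_\infty\big(\|\epsilon U'\|\|V\|+\|U\|\|\epsilon V'\|\big).
\end{equation}

If $\epsilon_h\to0$ and $U_h,V_h$ are bounded in $L^2(\R)$, then there are a subsequence and a finite complex measure $\mathfrak m$ on $\R^2$ such that
\begin{equation}\label{e:wigner}
\langle\Op_{\epsilon_h}(b)U_h,V_h\rangle\longrightarrow\int b\,d\mathfrak m\qquad\text{for every Schwartz function }b .
\end{equation}
For $U_h=V_h$ this is the existence of Wigner measures, see \cite{LP} or \cite[Theorem 5.2]{Zw}. The general case follows by polarization.

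Finally, the Weyl quantization on $M$ is that of $\R^3$, applied to symbols and functions that are periodic in $Y$. For $\mathbf b=\sum_q\mathbf b_q(x,\xi,\eta,\tau)e^{iq\cdot Y}$ and $\psi=\frac1{2\pi}\sum_nu_ne^{in\cdot Y}$, it reads
\begin{equation}\label{e:torus}
\langle\Op_h^{\mathbf w}(\mathbf b)\psi,\psi\rangle=\sum_{q,n}\Big\langle\Op_h\Big(\mathbf b_q\big(\cdot,\cdot,h(n+\tfrac q2)\big)\Big)u_n,u_{n+q}\Big\rangle .
\end{equation}

\end{document}
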